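\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Toeplitz-plus-compact connection coefficient matrices\\ for Jacobi operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Webb and Olver proved that the connection coefficient matrix $C$ of a trace class perturbation of the free Jacobi operator is Toeplitz-plus-compact on sequence spaces with weight $R^k$, $R>1$. We reach the endpoint $R=1$, on the Hilbert space $\ell^2$, under an optimal regularity hypothesis. Suppose that the Radon--Nikodym derivative of the semicircle law with respect to the spectral measure has modulus of continuity $o(|\log t|^{-1/2})$. Then $C$ is Toeplitz-plus-compact on $\ell^2$ if and only if the spectrum off $[-1,1]$ satisfies the Blaschke condition. The derivative may vanish, and singular spectrum is allowed. With $O$ in place of $o$ the statement is false, even for trace class perturbations with $C$ bounded and invertible. We also give a sharp sufficient condition on the tails of the perturbation and, for $R>1$, identify the exact class of Jacobi operators for which the decomposition holds.
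\end{abstract}

\noindent\textbf{AMS classification numbers} \, Primary 47B36, Secondary 47B35, 47A68, 42C05

\section{Introduction}

Let $J$ be a bounded Jacobi operator on $\ell^2=\ell^2(\{0,1,2,\ldots\})$,
\begin{equation}
J=\begin{pmatrix}\alpha_0&\beta_0&&\\ \beta_0&\alpha_1&\beta_1&\\ &\beta_1&\alpha_2&\ddots\\ &&\ddots&\ddots\end{pmatrix},\qquad \alpha_k\in\R,\quad \beta_k>0.
\end{equation}
Write $\mu$ for its spectral measure, a probability measure with support $\sigma(J)$, and $P_0,P_1,\ldots$ for the orthonormal polynomials of $\mu$. The free Jacobi operator $\Delta$ has $\alpha_k=0$ and $\beta_k=\frac12$. Its measure is $\d\mu_\Delta=\frac2\pi\sqrt{1-s^2}\,\d s$ on $[-1,1]$, and its polynomials are the Chebyshev polynomials $U_k$.

\begin{definition}
The \emph{connection coefficient matrix} $C=C_{J\to\Delta}$ is the upper triangular matrix determined by $P_n=\sum_{k=0}^n C_{kn}U_k$. It is \emph{Toeplitz-plus-compact} on a sequence space if it is the sum of a bounded Toeplitz operator and a compact operator on that space.
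\end{definition}

For $R\ge1$ and $p\in\{1,2\}$, let $\ell^p_R$ consist of the sequences $v$ with $(R^kv_k)\in\ell^p$. Webb and Olver \cite{WO} based a method for computing spectra on two structure theorems. If $J-\Delta$ has finite rank, then $\d\mu_\Delta/\d\mu$ is a polynomial and $C$ differs from a Toeplitz matrix in finitely many entries. If $J-\Delta$ is trace class, then $C$ is Toeplitz-plus-compact on $\ell^1_R$ for every $R>1$ \cite[Thm.~5.11]{WO}. In both cases the zeros of the Toeplitz symbol locate the eigenvalues off $[-1,1]$.

The weight damps the $d$th diagonal of $C$ by $R^{-d}$, so the second theorem says nothing about $C$ as a change of basis between $L^2_\mu$ and $L^2_{\mu_\Delta}$. That is the case $R=1$, and it is our main subject. We prove the following.

Suppose that $\d\mu_\Delta=u\,\d\mu$, where $u$ is continuous on $\sigma(J)$ with modulus of continuity $\omega$.
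\begin{itemize}
\item Theorem \ref{thm:main}: Assume that
\begin{equation}\label{eq:modulus}
\omega(t)=o\big(|\log t|^{-1/2}\big)\quad\text{as }t\to0.
\end{equation}
Then $C$ is Toeplitz-plus-compact on $\ell^2$ if and only if
\begin{equation}\label{eq:blaschke}
\sum_{s\in\sigma(J)\setminus[-1,1]}\sqrt{s^2-1}<\infty.
\end{equation}
No lower bound on $u$ is assumed, and $\mu$ may have any singular part on the zero set of $u$ in $[-1,1]$.
\item Theorem \ref{thm:sharp}: There is a trace class perturbation of $\Delta$ with $\sigma(J)=[-1,1]$, $u>0$ and $\omega(t)=O(|\log t|^{-1/2})$, for which $C$ is Toeplitz-plus-compact neither on $\ell^2$ nor on $\ell^1$. Thus \eqref{eq:modulus} is optimal, and the trace class theorem is false at $R=1$.
\end{itemize}
Webb and Olver ask in their conclusions how weaker regularity of the Radon--Nikodym derivative is reflected in $C$. These theorems give an answer for the Toeplitz-plus-compact property.

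Two simpler results have hypotheses on the entries of $J$.
\begin{itemize}
\item Theorem \ref{thm:weighted}: For $R>1$, the matrix $C$ is Toeplitz-plus-compact on $\ell^p_R$ with nonzero Toeplitz part if and only if
\begin{equation}\label{eq:DS}
\sum_k\alpha_k^2+\big(\beta_k-\tfrac12\big)^2<\infty,\qquad \text{and }\ \sum_k\alpha_k,\ \ \sum_k\big(\beta_k-\tfrac12\big)\ \text{ converge.}
\end{equation}
\item Theorem \ref{thm:tails}: If $\sum_{k\ge n}|\alpha_k|+|\beta_k-\frac12|=o(1/n)$, then $C$ is Toeplitz-plus-compact on $\ell^2$ as soon as it is bounded. This fails for $O(1/n)$.
\end{itemize}

\subsection{Relation to existing work on triangular factorisation}

Connection coefficient matrices are Cholesky factors, and for Chebyshev polynomials the matrix to be factorised is Toeplitz-plus-Hankel. This is used for computation in \cite{GOS,GRS}. Dividing out the Toeplitz part leaves a Marchenko transformation operator. The boundedness and invertibility of such operators were studied by Volberg and Yuditskii \cite{VY}. Golinskii, Kheifets, Peherstorfer and Yuditskii \cite{GKPY} did so for CMV matrices, and also treated the strong Szeg\H{o} class.

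The closest general compactness result that we know is due to Gohberg and Krein \cite[Ch.~IV]{GK}, building on work of Macaev. A positive invertible operator $I-H$ has triangular factors of the form identity plus compact if the singular values of $H$ satisfy $\sum s_n/n<\infty$. For strictly positive $u$ this covers the Dini class, $\int_0^1\omega(t)\,\d t/t<\infty$, and so the moduli $|\log t|^{-a}$ with $a>1$. We reach the critical exponent $\frac12$ by treating the linear term of the factorisation separately. That term is the triangular part of a Hankel matrix. Bonami and Bruna \cite{BB} showed that it is bounded, using the theorem of Lacey and Thiele on the bilinear Hilbert transform \cite{LT}.

\subsection{Relation to existing work on Szeg\H{o} asymptotics}

The Toeplitz symbol of $C$ is the Jost function. Damanik and Simon \cite{DS} proved that \eqref{eq:DS} characterises Szeg\H{o} asymptotics off the spectrum, and Theorem \ref{thm:weighted} is in essence their result expressed through $C$. In Section \ref{sec:general} we use the asymptotics of Peherstorfer and Yuditskii \cite{PY}, and their device of building a Blaschke product into test polynomials.

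The counterexample rests on the logarithmic growth of a phase in the nonlinear Fourier transform. This effect goes back to Muscalu, Tao and Thiele \cite{MTT}. The idea of producing it by piling up bumps on one side of a point is taken from Denisov \cite{Den}, who used it to disprove pointwise Szeg\H{o} asymptotics. We need a version with control of the length of the construction and of its trace norm.

\subsection{Outline of the paper}

\begin{itemize}
\item Section \ref{sec:basic} contains notation, three quoted theorems and necessary conditions on $\ell^2$.
\item Section \ref{sec:weighted} deals with $R>1$.
\item Section \ref{sec:positive} proves the main theorem for strictly positive $u$, and Section \ref{sec:general} removes this restriction.
\item Section \ref{sec:sharp} constructs the counterexample, and Section \ref{sec:tails} treats perturbations with small tails.
\end{itemize}

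\section{Connection coefficients and Toeplitz operators}\label{sec:basic}

\subsection{Notation and known results}

Let $S$ be the shift $Se_k=e_{k+1}$. Let $E_I$ be the projection onto the coordinates in $I$, with $E_{<N}$ and $E_{\ge N}$ defined similarly. The strictly upper triangular part of a matrix $X$ is $X_+$. We write $\lesssim$ for an inequality up to a constant that does not depend on the running indices.

For a function $f=\sum f_kz^k$ on the unit circle $\T$, or a power series, put
\[
T(f)=(f_{j-i})_{i,j\ge0},\qquad H(f)=(f_{i+j+2})_{i,j\ge0}.
\]
If $f\in H^\infty$, then $T(f)$ is upper triangular, commutes with $S^T$, and satisfies $T(f)T(g)=T(fg)$ for all $g\in L^\infty$. We regard a function $F$ on $[-1,1]$ also as the function $e^{i\theta}\mapsto F(\cos\theta)$ on $\T$. For bounded $F$, the formula $U_k(\cos\theta)=\sin((k+1)\theta)/\sin\theta$ gives
\begin{equation}\label{eq:TH}
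F(\Delta)=T(F)-H(F).
\end{equation}

If $K$ is compact on $\ell^p_R$, then $\|E_{\ge N}K\|\to0$, so each diagonal of $K$ tends to zero. On $\ell^2$, a Toeplitz operator $T$ is therefore the weak limit of $(S^T)^n(T+K)S^n$, and $\|T\|\le\|T+K\|$. It follows that the Toeplitz-plus-compact operators on $\ell^2$ form a norm closed space.

Let $\lambda(z)=\frac12(z+z^{-1})$ and let $\D$ be the open unit disc. Since $U_k(\lambda(z))=(z^{-k-1}-z^{k+1})/(z^{-1}-z)$, we have
\begin{equation}\label{eq:pn}
p_n(z):=(1-z^2)z^nP_n(\lambda(z))=\sum_{d=0}^nC_{n-d,n}\big(z^d-z^{2n+2-d}\big).
\end{equation}
Thus $C_{n-d,n}$ is the $d$th Taylor coefficient of $p_n$ for $d\le n$.

\begin{theorem}[{\cite[Thm.~1.1]{DS}}]\label{thm:DS}
If \eqref{eq:DS} holds, then $p_n$ converges locally uniformly in $\D$ to a function that is not identically zero.
\end{theorem}

\begin{theorem}[\cite{PY}]\label{thm:PY}
Suppose that \eqref{eq:blaschke} holds and $\int_{-1}^1(1-s^2)^{-1/2}\log\mu'(s)\,\d s>-\infty$. Write the points of $\sigma(J)\setminus[-1,1]$ as $\lambda(z_l)$ with $z_l\in(-1,1)$. Then $p_n$ converges locally uniformly in $\D$, and the zeros of the limit are exactly the $z_l$.
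\end{theorem}

\begin{theorem}[\cite{BB}]\label{thm:BB}
There is an absolute constant $A$ such that $\|H_+\|\le A\|H\|$ for every bounded Hankel matrix $H$ on $\ell^2$.
\end{theorem}

\subsection{Necessary conditions on $\ell^2$}

Part (i) below is a variant of results in \cite[\S3]{WO}.

\begin{proposition}\label{prop:nec}
\begin{enumerate}[(i)]
\item $C$ is bounded on $\ell^2$ if and only if $\d\mu_\Delta=u\,\d\mu$ with $u$ bounded. In that case $CC^T=u(\Delta)$.
\item If $C=T(c)+K$ with $c\in L^\infty$ and $K$ compact on $\ell^2$, then $c\in H^\infty$, $|c|^2=u$ almost everywhere on $\T$, $H(u)$ is compact, and \eqref{eq:blaschke} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) $C$ is the matrix of the identity map on polynomials, from $L^2_\mu$ to $L^2_{\mu_\Delta}$. By Weierstrass' theorem this map is bounded exactly when $\mu_\Delta$ is dominated by a multiple of $\mu$. Its adjoint is then multiplication by $u$.

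(ii) The diagonals of $C$ converge to those of $T(c)$, so $c\in H^\infty$ and $c$ has real coefficients. By (i) and \eqref{eq:TH}, the operator $T(u-|c|^2)-H(u)$ is compact. The diagonals of $H(u)$ tend to zero, so $u=|c|^2$ and $H(u)$ is compact. Since $\mu_\Delta(\{u=0\})=0$, we have $c\not\equiv0$.

The entries of $C$ are bounded, so $p_n\to c$ locally uniformly in $\D$ by \eqref{eq:pn}. If $x\in(-1,1)\setminus\{0\}$ and $c(x)\ne0$, then $|P_n|\to\infty$ uniformly near $\lambda(x)$. As $\int P_n^2\,\d\mu=1$, this forces $\lambda(x)\notin\sigma(J)$. Hence \eqref{eq:blaschke} follows from the Blaschke condition for the zeros of $c$.
\end{proof}

\section{Geometrically weighted spaces}\label{sec:weighted}

As in \cite{WO}, let $J^{[m]}$ agree with $J$ in the principal $m\times m$ block and with $\Delta$ elsewhere. Let $C^{[m]}$ be its connection coefficient matrix and $c^{[m]}$ the Toeplitz symbol of that matrix.

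\begin{theorem}\label{thm:weighted}
Fix $R>1$ and $p\in\{1,2\}$. Then $C$ is Toeplitz-plus-compact on $\ell^p_R$ with nonzero Toeplitz part if and only if \eqref{eq:DS} holds. In that case the symbol $c$ is analytic in $\D$, and $C^{[m]}\to C$ and $T(c^{[m]})\to T(c)$ in the operator norm of $\ell^p_R$.
\end{theorem}

\begin{proof}
Assume \eqref{eq:DS}, let $c=\lim p_n$ as in Theorem \ref{thm:DS}, and fix $r\in(R^{-1},1)$. Cauchy's estimate gives
\[
|C_{n-d,n}-c_d|\le r^{-d}\max_{|z|=r}|p_n-c|,\qquad 0\le d\le n.
\]
So the $d$th diagonal of $C-T(c)$ is a compact operator on $\ell^p_R$ of norm $O((rR)^{-d})$. The diagonals of $T(c)$ obey the same norm bound. Summing over $d$ gives the decomposition.

For $n<m$ we have $p_n^{[m]}=p_n$. For $n\ge m$, the recurrence gives $P^{[m]}_n=2\beta_{m-1}P_mU_{n-m}-P_{m-1}U_{n-m-1}$, that is,
\[
(1-z^2)p_n^{[m]}=2\beta_{m-1}p_m\,(1-z^{2(n-m)+2})-z^2p_{m-1}\,(1-z^{2(n-m)}).
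\]
Hence $p_n^{[m]}\to c$ on $|z|=r$ as $m\to\infty$, uniformly in $n\ge m$. Therefore $\sup_n|p_n^{[m]}-p_n|$ and $|c^{[m]}-c|$ tend to zero uniformly on that circle. Cauchy's estimate now gives both convergence statements.

For the converse we follow the Taylor coefficient argument of \cite{DS}. The diagonals of $C$ converge to the coefficients of a nonzero series $c$, and $|C_{n-d,n}|\le R^d\|C\|$. Thus $p_n\to c$ uniformly near $0$. If $J_n$ is the principal $n\times n$ block of $J$, then
\[
p_n(z)=(1-z^2)\det(1+z^2-2zJ_n)\prod_{k<n}(2\beta_k)^{-1}.
\]
This has no zeros in a disc about $0$ that is independent of $n$. By Hurwitz's theorem $c(0)\neq0$, so the Taylor coefficients of $\log p_n$ converge. Since
\[
\log\det(1+z^2-2zJ_n)=-2z\tr J_n+z^2(n-2\tr J_n^2)+O(z^3),
\]
the sums $\sum_{k<n}\log4\beta_k^2$, $\sum_{k<n}\alpha_k$ and $2\sum_{k<n}\alpha_k^2+\sum_{k<n-1}(4\beta_k^2-1)$ all converge. Subtracting the first from the third shows that
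\[
\sum_k2\alpha_k^2+(4\beta_k^2-1-\log4\beta_k^2)<\infty.
\]
The terms are nonnegative, which gives square summability. Finally $\log2\beta_k=2\beta_k-1+O((2\beta_k-1)^2)$, so $\sum(\beta_k-\frac12)$ converges.
\end{proof}

\section{Positive Radon--Nikodym derivatives}\label{sec:positive}

From now on norms are operator norms on $\ell^2$, unless stated otherwise. Triangular truncation of an $n\times n$ matrix costs a factor $\log n$. The next proposition shows that, for a Hankel perturbation of the identity, this factor multiplies only the square of the perturbation.

\begin{proposition}\label{prop:factor}
Let $H$ be a bounded real Hankel matrix and put $\eps_n=\|HE_{\ge n}\|$. Suppose that $I-H=GG^T$, where $G$ and $M=G^{-1}$ are bounded, real and upper triangular, with positive diagonals. Then for $N=2,4,8,\ldots$,
\[
\|(M-I)E_{\ge N}\|\lesssim\eps_N+\sup_{n\ge N}\eps_n^2\log n,
\]
with a constant depending only on $\|M\|$.
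\end{proposition}

\begin{proof}
We have
\begin{equation}\label{eq:marchenko}
M=G^T+MH,
\end{equation}
and $G^T$ is lower triangular. Consequently
\begin{equation}\label{eq:corner}
\|E_{<n}ME_{\ge n}\|\le\|M\|\eps_n,\qquad |M_{nn}-1|\le|M_{nn}-M_{nn}^{-1}|\le\|M\|\eps_n.
\end{equation}

Write $H=H_++H_-$, so that $H_-$ is lower triangular. The block $E_{\ge n}HE_{\ge n}$ is a shifted Hankel matrix of norm at most $\eps_n$, and $E_{<n}H_+E_{\ge n}=E_{<n}HE_{\ge n}$. Theorem \ref{thm:BB} therefore gives $\|H_\pm E_{\ge n}\|\lesssim\eps_n$. Taking strictly upper triangular parts in \eqref{eq:marchenko} yields
\[
M_+=MH_++Z_+,\qquad Z:=MH_-.
\]
The diagonal of $M-I$ and the term $MH_+$ contribute $O(\eps_N)$, so it remains to estimate $Z_+E_{\ge N}$.

Because $H_-$ is lower triangular, $H_-E_{\ge n}=E_{\ge n}H_-E_{\ge n}$. By \eqref{eq:corner},
\begin{equation}\label{eq:Zcorner}
\|E_{<n}ZE_{\ge n}\|\le\|E_{<n}ME_{\ge n}\|\,\|H_-E_{\ge n}\|\lesssim\eps_n^2.
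\end{equation}
Let $I_j=[2^j,2^{j+1})$ and $\Lambda=\sup_{2^j\ge N}j\eps_{2^j}^2$. Entry by entry,
\[
Z_+E_{\ge N}=\sum_{2^j\ge N}E_{<2^j}ZE_{I_j}+\sum_{2^j\ge N}(E_{I_j}ZE_{I_j})_+.
\]
The terms of the first sum act on orthogonal subspaces. By \eqref{eq:Zcorner} and the Cauchy--Schwarz inequality, its norm is $\lesssim(\sum_j\eps_{2^j}^4)^{1/2}\lesssim\Lambda$.

The second sum is block diagonal. Bisect $I_j$ repeatedly. This writes $(E_{I_j}ZE_{I_j})_+$ as a sum of $j$ matrices, one for each generation. Each is a direct sum of blocks $E_{I'}ZE_{I''}$, where $I'$ and $I''$ are the left and right halves of a subinterval of $I_j$. Such a block has norm $\lesssim\eps_{2^j}^2$ by \eqref{eq:Zcorner}. So the second sum also has norm $\lesssim\Lambda$.
\end{proof}

\begin{theorem}\label{thm:positive}
Let $\d\mu=\d\mu_\Delta/u$, where $u$ is continuous and strictly positive on $[-1,1]$, with modulus of continuity $\omega$. Let $c$ be the outer function with $|c|^2=u$ on $\T$ and $c(0)>0$. Then for $N=2,4,8,\ldots$,
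\[
\|(C-T(c))E_{\ge N}\|\lesssim\omega(1/N)+\sup_{n\ge N}\omega(1/n)^2\log n,
\]
with a constant depending only on $\min u$ and $\max u$. If \eqref{eq:modulus} holds, then $C-T(c)$ and $C^{-1}-T(1/c)$ are compact.
\end{theorem}

\begin{proof}
The functions $c$ and $1/c$ lie in $H^\infty$ and have real coefficients. The operators $C$ and $C^{-1}$ are bounded and upper triangular. Put $G=T(1/c)C$. Since $T(c)T(c)^T=T(u)$, Proposition \ref{prop:nec}(i) and \eqref{eq:TH} give
\[
GG^T=I-H,\qquad H=T(1/c)\,H(u)\,T(1/c)^T.
\]
A matrix $X$ is Hankel exactly when $S^TX=XS$. As $T(1/c)$ commutes with $S^T$, the matrix $H$ is Hankel, and
\[
\eps_n=\|HS^n\|\lesssim\|H(u)S^n\|.
\]
Subtracting a trigonometric polynomial of degree $n$ from $u$ does not change $H(u)S^n$. Jackson's theorem therefore gives $\eps_n\lesssim\omega(1/n)$. Now apply Proposition \ref{prop:factor}, together with
\[
C-T(c)=C(I-M),\qquad C^{-1}-T(1/c)=(M-I)T(1/c).
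\]
Under \eqref{eq:modulus}, $M-I$ is the norm limit of the finite rank operators $(M-I)E_{<N}$.
\end{proof}

\section{Zeros, eigenvalues and singular spectrum}\label{sec:general}

When $u$ has zeros we cannot divide by the Toeplitz part. We show instead that the question is local in $s$. The tool is an approximation lemma, whose error bound does not grow with $k$ although $U_k$ grows exponentially at the eigenvalues.

\begin{lemma}\label{lem:approx}
Let $\d\mu_\Delta=u\,\d\mu$ with $u$ continuous on $\sigma(J)$, and assume \eqref{eq:blaschke}. Let $F\in C^\infty(\R)$ be real and vanish on a neighbourhood of the zero set of $u$. For all integers $0\le d\le k$ there is a polynomial $q$ of degree at most $k+d$ with
\[
\|FU_k-q\|_{L^2_\mu}\lesssim(d+1)^{-3},
\]
where the constant is independent of $k$ and $d$.
\end{lemma}

\begin{proof}
Let $\lambda(z_l)$, $z_l\in(-1,1)$, be the points of $\sigma(J)\setminus[-1,1]$. They are atoms of $\mu$, so $u$ and $F$ vanish there. Let $B$ be the Blaschke product with zeros $z_l$ and real coefficients. Let $e(z)$ be the product of the factors $(1-\tau z)^{20}$ over those $\tau\in\{1,-1\}$ with $u(\tau)=0$. Write $\rho(z)$ for the distance from $z$ to the zeros of $e$, with $\rho=1$ if there are none.

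By continuity of $u$, the $z_l$ accumulate only at zeros of $e$. Hence $|z-z_l|=|1-z_lz|\gtrsim\rho(z)$ on $\T$, uniformly in $l$. From
\[
\frac{B'(z)}{B(z)}=\sum_l\frac{1-z_l^2}{(z-z_l)(1-z_lz)}
\]
we get $B^{(j)}=O(\rho^{-2j})$ on $\T$. Therefore $\chi:=eB$ belongs to $C^5(\T)$, and the functions $\chi(z)|1-z_lz|^{-2}$ are bounded in $C^5(\T)$ uniformly in $l$.

On $\T$ the function $F$ vanishes near the zeros of $e$, so $F/\chi\in C^\infty(\T)$. Its Fourier partial sums $r_d$ are bounded in $C^5(\T)$, and $\|r_d-F/\chi\|_\infty\lesssim(d+1)^{-3}$. Put
\[
g=\chi r_d=\sum_{j\ge-d}g_jz^j,\qquad q=\sum_{j=-d}^kg_jU_{k-j}.
\]
The $g_j$ are real, $|g_j|\lesssim(1+|j|)^{-5}$, and $g(z_l)=0$ for all $l$.

First consider $s=\cos\theta\in[-1,1]$. Completing the sum that defines $q$ to all $j\ge-d$ gives
\[
\left|q(s)-\frac{\operatorname{Im}\big(e^{i(k+1)\theta}\,\overline{g(e^{i\theta})}\big)}{\sin\theta}\right|\le\sum_{j>k}(j-k)|g_j|\lesssim(k+1)^{-3}.
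\]
With $F$ in place of $g$ the fraction equals $F(s)U_k(s)$. Since $|g-F|\lesssim(d+1)^{-3}|e|$ on $\T$,
\[
|q(s)-F(s)U_k(s)|\lesssim(d+1)^{-3}\left(1+\frac{|e(e^{i\theta})|}{|\sin\theta|}\right).
\]
The bracket is square integrable over $[-1,1]$ with respect to $\mu$. Indeed, it extends continuously to an endpoint where $u=0$, and near an endpoint where $u>0$ we have $\d\mu\lesssim\d\mu_\Delta$.

Now let $x=z_l$. Using $g(x)=0$,
\[
(x^{-1}-x)\,q(\lambda(x))=\sum_{j\le k}g_j\big(x^{j-k-1}-x^{k+1-j}\big)=-\sum_jg_j\,x^{|j-k-1|}.
\]
On $\T$ we have $\sum_jx^{|j|}z^j=(1-x^2)|1-xz|^{-2}$. So $q(\lambda(x))$ is $-x$ times the $(k+1)$st Fourier coefficient of $g(z)|1-xz|^{-2}$. This is $O((k+1)^{-5})$, uniformly in $l$ and $d$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $J$ be a bounded Jacobi operator with $\d\mu_\Delta=u\,\d\mu$, where $u$ has modulus of continuity $o(|\log t|^{-1/2})$ on $\sigma(J)$. Then $C$ is Toeplitz-plus-compact on $\ell^2$ if and only if
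\[
\sum_{s\in\sigma(J)\setminus[-1,1]}\sqrt{s^2-1}<\infty.
\]
In that case the symbol $c$ lies in $H^\infty$, the absolutely continuous part of $\mu$ is $\d\mu_\Delta(s)/|c(e^{i\theta})|^2$ with $s=\cos\theta$, and
\[
\sigma(J)=[-1,1]\cup\{\lambda(z):z\in\D,\ c(z)=0\}.
\]
\end{theorem}

\begin{proof}
Necessity is Proposition \ref{prop:nec}(ii), so assume \eqref{eq:blaschke}. We have $\mu'=\mu_\Delta'/u\ge\mu_\Delta'/\max u$ almost everywhere on $[-1,1]$. Thus Theorem \ref{thm:PY} applies, and each diagonal of $C$ converges by \eqref{eq:pn}.

Fix $\delta>0$. Choose $F\in C^\infty(\R)$ with $0\le F\le1$, such that $F=1$ on $\{u\ge2\delta\}$ and $F=0$ on a neighbourhood of $\{u\le\delta\}$. By Proposition \ref{prop:nec}(i),
\[
\|C-F(\Delta)C\|^2=\max_{[-1,1]}(1-F)^2u\le2\delta.
\]
The Toeplitz-plus-compact operators are norm closed, so it suffices to prove that $F(\Delta)C$ is one of them.

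Put $u_0=\kappa\max(u,\delta)$ on $[-1,1]$, with $\kappa>0$ chosen so that $\d\mu_0=\d\mu_\Delta/u_0$ is a probability measure. Then $F\,\d\mu=\kappa F\,\d\mu_0$. Let $P^0_m$, $C_0$ and $c_0$ be the polynomials, connection coefficient matrix and outer function of $\mu_0$. By Theorem \ref{thm:positive}, $C_0-T(c_0)$ and $C_0^{-1}-T(1/c_0)$ are compact. Define the bounded operator
\[
W=C_0^{-1}F(\Delta)C,\qquad W_{mn}=\int FP_m^0P_n\,\d\mu_0=\kappa^{-1}\int FP_m^0P_n\,\d\mu.
\]
We show that $W$ is Toeplitz-plus-compact.

\emph{Entries below the diagonal.} Let $m>n$. In the first integral we may subtract from $F$ any polynomial of degree less than $m-n$. Since $F$ is smooth and $\|P_n\|_{L^2_{\mu_0}}\le\|C_0^{-1}C\|$, we obtain $|W_{mn}|\lesssim(m-n)^{-2}$.

\emph{Entries above the diagonal.} Let $V_{kn}=\int FU_kP_n\,\d\mu$, so that $\kappa W=C_0^TV$. Write $V=V'+V''$, where $V''$ retains the entries with $n>2k+1$. Lemma \ref{lem:approx} with $d=k$ and Bessel's inequality give $\sum_n|V''_{kn}|^2\lesssim(k+1)^{-6}$. So $V''$ is Hilbert--Schmidt. For $k<n\le2k+1$, the lemma with $d=n-k-1$ gives $|V_{kn}|\lesssim(n-k)^{-3}$. Hence for $m<n$,
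\[
|(C_0^TV')_{mn}|\le\|C_0\|\Big(\sum_{k\le m}|V'_{kn}|^2\Big)^{1/2}\lesssim(n-m)^{-5/2}.
\]
The matrix $(C_0^TV'')_+$ is Hilbert--Schmidt. We conclude that $W$ is a Hilbert--Schmidt perturbation of a matrix $W'$ with
\begin{equation}\label{eq:band}
|W'_{mn}|\lesssim(1+|m-n|)^{-2}.
\end{equation}

\emph{Limits along diagonals.} Let $\mathcal A$ be the space of bounded operators $X$ whose diagonals all converge. Equivalently, $(S^T)^nXS^n$ converges weakly. This space is norm closed, and contains $C$ and all compact operators. It is invariant under left multiplication by $S$ and $S^T$, and hence by $F(\Delta)$. It is also invariant under left multiplication by $T(1/c_0)$, which commutes with $S^T$. Therefore $W$ and $W'$ belong to $\mathcal A$.

Each diagonal of $W'$ is thus Toeplitz-plus-compact, and by \eqref{eq:band} the sum of the diagonals converges in norm. So $W-T(g)$ is compact for some $g\in L^\infty$. Then $F(\Delta)C=C_0W$ differs from $T(c_0)T(g)=T(c_0g)$ by a compact operator, as required.

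The statements about $c$ follow from Proposition \ref{prop:nec}(ii) and Theorem \ref{thm:PY}, since $c=\lim p_n$.
\end{proof}

\begin{example}[Jacobi polynomials]
For the normalised weight $(1-s)^a(1+s)^b$, the function $u$ is a multiple of $(1-s)^{1/2-a}(1+s)^{1/2-b}$. So $C$ is Toeplitz-plus-compact on $\ell^2$ if $a,b\le\frac12$, and is unbounded otherwise. If $a,b<\frac12$, the conclusion survives the addition of atoms at $\pm1$ and at any sequence of points off $[-1,1]$ satisfying \eqref{eq:blaschke}, with arbitrary summable masses.
\end{example}

\section{A trace class counterexample}\label{sec:sharp}

\subsection{Transfer matrices}

For a finitely supported real sequence $(\gamma_k)_{k\ge0}$ with $|\gamma_k|<1$, and $z\in\T$, define
\begin{equation}\label{eq:transfer}
\begin{pmatrix}a&b\\ \bar b&\bar a\end{pmatrix}=\cdots X_2X_1X_0,\qquad X_k=\frac1{\sqrt{1-\gamma_k^2}}\begin{pmatrix}1&\gamma_kz^k\\ \gamma_kz^{-k}&1\end{pmatrix}.
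\end{equation}
This is the nonlinear Fourier transform of $\gamma$ \cite{TT}. Expanding the product shows that $a$ and $b$ are real polynomials in $z$, of degree at most the last index of the support, and that $a(0)=\prod(1-\gamma_k^2)^{-1/2}$. Shifting $\gamma$ by $N$ places replaces $(a,b)$ by $(a,z^Nb)$.

On $\T$ we have $|a|^2-|b|^2=1$. The product and its inverse both have norm $|a|+|b|=\exp(\arsinh|b|)$. Neither $a$ nor $a+b$ vanishes on $\T$, and the same holds for the sequences $t\gamma$, $0\le t\le1$. By the argument principle, neither vanishes on $\overline\D$.

Suppose that $\gamma_0=\gamma_1=\gamma_2=0$ and put $c=a+b$. Then \eqref{eq:transfer} is Szeg\H{o}'s recurrence with Verblunsky coefficients $-\gamma_1,-\gamma_2,\ldots$. We quote the Bernstein--Szeg\H{o} formula and the Geronimus relations \cite[\S\S1.7, 13.1, 13.2]{Simon}. They state that $\d\mu_\Delta/|c|^2$ is a probability measure whose Jacobi operator has the entries
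\begin{equation}\label{eq:geronimus}
\begin{aligned}
2\alpha_n&=(1-\gamma_{2n+2})\gamma_{2n+3}-(1+\gamma_{2n+2})\gamma_{2n+1},\\
4\beta_n^2&=(1-\gamma_{2n+2})(1-\gamma_{2n+3}^2)(1+\gamma_{2n+4}).
\end{aligned}
\end{equation}
If $\gamma_k=0$ for $k\ge2N$, this operator equals $\Delta$ outside the principal $N\times N$ block. By \cite[Thm.~4.8]{WO}, its connection coefficient matrix is Toeplitz in the rows with index at least $N$. The symbol is $c$, by Theorem \ref{thm:positive}.

\subsection{A short block with a large phase}

\begin{lemma}\label{lem:block}
There is a constant $\delta_0>0$ such that for every large integer $\nu$ there is a real sequence $\eta$, supported in $[0,2\nu^4)$, whose polynomials $a,b$ have the following properties.
\begin{enumerate}[(i)]
\item $\eta_0=0$ and $\sum_k|\eta_{k+1}-\eta_k|+\eta_k^2\lesssim1/\nu$.
\item $|b|\lesssim(\log\nu)^{-1/2}$ on $\T$.
\item $|a(z_*)-1|\ge\delta_0$ at a point with $|z_*|=1-\nu^{-3}$.
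\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=\nu^3$, $\eps=\delta(\log\nu)^{-1/2}$ and $\theta_m=D(\nu+m)/L$ for $0\le m\le\nu$. The absolute constants $D>2$ and $0<\delta<1$ are fixed below, in that order. For $1\le m\le\nu$ put
\[
\eta^{(m)}_k=\frac\eps L\Big(1-\frac{|k-L|}L\Big)\cos k\theta_m,\qquad 0\le k<2L,
\]
and let $\eta$ be the concatenation of these $\nu$ pieces. Each piece has variation $O(\nu/L)$ and square sum $O(\eps^2/L)$. This proves (i).

\emph{One piece.} By symmetry we may take $z=e^{i\theta}$ with $0\le\theta\le\pi$. Set $d_m=1+L|\theta-\theta_m|$. Fej\'er's formula gives
\[
f_m:=\sum_k\eta^{(m)}_kz^k=\frac\eps2\sum_\pm e^{iL(\theta\pm\theta_m)}\Phi(\theta\pm\theta_m),\qquad \Phi(t)=\left(\frac{\sin(Lt/2)}{L\sin(t/2)}\right)^2.
\]
So $|f_m|\lesssim\eps/d_m^2$, and $|f_m|\ge2\eps/5$ when $|\theta-\theta_m|\le1/L$. By summation by parts, the sum of $\eta^{(m)}_kz^k$ over any interval of indices is $O(\eps/d_m)$.

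Omit the scalar factors in \eqref{eq:transfer}, and let $(B_k,A_k)^T$ be the second column of the product of the first $k$ matrices for $\eta^{(m)}$. Then $A_0=1$, $B_0=0$, and
\[
B_{k+1}=B_k+\eta^{(m)}_kz^kA_k,\qquad A_{k+1}=A_k+\eta^{(m)}_kz^{-k}B_k.
\]
Eliminating $A_k$ gives
\[
B_k-\sum_{j<k}\eta^{(m)}_jz^j=\sum_{l<k}\eta^{(m)}_lz^{-l}B_l\sum_{l<j<k}\eta^{(m)}_jz^j=O\big(\eps^2d_m^{-1}\max_l|B_l|\big).
\]
For large $\nu$ this yields first $\max_l|B_l|\lesssim\eps/d_m$, and then $B_{2L}=f_m+O(\eps^3/d_m^2)$. The omitted scalar lies in $[1,2]$. So the polynomial $b_m$ of the piece satisfies
\begin{equation}\label{eq:piece}
|b_m|\lesssim\eps/d_m^2,\qquad |b_m|\ge\eps/3\ \text{ if }|\theta-\theta_m|\le1/L,
\end{equation}
with a constant independent of $D$.

\emph{The whole block.} Submultiplicativity of the norm, applied to the transfer matrices of the pieces and to their inverses, gives
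\[
\big|\arsinh|b|-\arsinh|b_m|\big|\le\sum_{m'\ne m}|b_{m'}|.
\]
Hence $|b|\lesssim\eps\sum_md_m^{-2}\lesssim\eps$, which is (ii). When $|\theta-\theta_m|\le1/L$, the right-hand side above is $O(\eps/D^2)$. By \eqref{eq:piece} we can fix $D$ so large that $|b|\ge\eps/5$ on these $\nu$ intervals. Also $|b|\lesssim\eps/(1+L(\theta_0-\theta))$ for $0\le\theta\le\theta_0$.

\emph{The phase.} Let $r=1-1/L$, $z_*=re^{i\theta_0}$ and $h=\log|a|=\frac12\log(1+|b|^2)\ge0$ on $\T$. Since $a$ has no zeros on $\overline\D$ and $a(0)>0$,
\[
\arg a(z_*)=\frac1{2\pi}\int_0^\pi\big(Q(\theta_0-\theta)+Q(\theta_0+\theta)\big)h(e^{i\theta})\,\d\theta,\qquad Q(t)=\frac{2r\sin t}{1-2r\cos t+r^2}.
\]
We estimate three contributions.
\begin{itemize}
\item We have $|Q(\theta_0+\theta)|\lesssim L/\nu$, and the mean of $h$ is $\log a(0)\lesssim\nu\eps^2/L$. So this term contributes $O(\eps^2)$.
\item On $[0,\theta_0]$ we have $|Q(\theta_0-\theta)|\lesssim L$ and $\int h\,\d\theta\lesssim\eps^2/L$. This also contributes $O(\eps^2)$.
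\item On $[\theta_0,\pi]$ we have $Q(\theta_0-\theta)\le0$. On the interval $|\theta-\theta_m|\le1/L$, $m\ge1$, we have $-Q(\theta_0-\theta)\gtrsim L/m$ and $h\gtrsim\eps^2$. So this contribution is negative, of modulus $\gtrsim\eps^2\log\nu$.
\end{itemize}
In the other direction, $|\arg a(z_*)|\lesssim\|Q\|_1\|h\|_\infty\lesssim\eps^2\log\nu$. Thus for large $\nu$, $|\arg a(z_*)|$ lies between two absolute multiples of $\delta^2$. Fixing $\delta$ so that the upper bound is at most $1$ proves (iii).
\end{proof}

\subsection{Optimality of the modulus of continuity}

\begin{theorem}\label{thm:sharp}
There is a Jacobi operator $J$ with $J-\Delta$ trace class and $\d\mu=\d\mu_\Delta/u$, where $u$ is strictly positive on $[-1,1]$ with modulus of continuity $O(|\log t|^{-1/2})$, such that $C$ is Toeplitz-plus-compact neither on $\ell^2$ nor on $\ell^1$.
\end{theorem}

\begin{proof}
Take $\nu_1$ large, $\nu_{i+1}=\nu_i^2$ and $N_i=\nu_i^5$. Let $a_i$, $b_i$ and $z_i$ be the polynomials and the point given by Lemma \ref{lem:block} for $\nu_i$. Form $\gamma$ by placing the $i$th block at position $N_i$, with zeros between the blocks. Define $J$ by \eqref{eq:geronimus}. Then
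\[
\sum_n|\alpha_n|+|\beta_n-\tfrac12|\lesssim\sum_k|\gamma_{k+1}-\gamma_k|+\gamma_k^2\lesssim\sum_i\nu_i^{-1}<\infty.
\]

Let $J_{(i)}$ and $c_{(i)}$ be the operator and symbol obtained from the first $i$ blocks, with $c_{(0)}=1$. These blocks lie in $[0,2N_i)$, so $\deg c_{(i)}<2N_i$. By \eqref{eq:transfer},
\begin{equation}\label{eq:stage}
c_{(i)}(z)=a_i(z)c_{(i-1)}(z)+z^{N_i}b_i(z)c_{(i-1)}(1/z).
\end{equation}
Put $u_i=|c_{(i)}|^2$ on $\T$ and $\eps_i=(\log N_i)^{-1/2}$. Then $|\log(u_i/u_{i-1})|\le2\arsinh|b_i|\lesssim\eps_i$. The $\eps_i$ decay geometrically. So the $u_i$ are uniformly bounded above and below, $\|u_i-u_{i-1}\|_\infty\lesssim\eps_i$, and $u_i$ converges uniformly to some $u>0$. Since $J_{(i)}\to J$ entrywise, the moments converge, and $\d\mu=\d\mu_\Delta/u$.

By Bernstein's inequality, the modulus of continuity of $u$ in the variable $\theta$ is
\[
\lesssim\sum_i\eps_i\min(1,N_it)\lesssim t^{1/2}+\sum_{N_i>t^{-1/2}}\eps_i\lesssim|\log t|^{-1/2}.
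\]
The same bound holds in the variable $s$, because $\arccos$ is H\"older continuous.

Suppose that $C=T(c)+K$, with $T(c)$ bounded and $K$ compact, on $\ell^2$ or on $\ell^1$. In either case $c\in H^\infty$. Column $n$ of $C$ depends only on $\gamma_0,\ldots,\gamma_{2n+2}$. So the principal submatrix of $C$ with indices in $[N_i,N_{i+1}/3]$ is a section of $T(c_{(i)})$, of size at least $N_{i+1}/4$. The corresponding section $Y_i$ of $T(c_{(i)}-c)$ is a submatrix of $E_{\ge N_i}K$. The $\ell^2$ operator norm of a triangular Toeplitz matrix is at most its $\ell^1$ operator norm, so in both cases $\|Y_i\|\to0$.

For $f\in H^\infty$ and $z\in\D$, the vector $(z^k)_{k\ge0}$ is an eigenvector of $T(f)$ with eigenvalue $f(z)$. Truncating this vector to the size of $Y_i$ gives
\[
|c_{(i)}(z)-c(z)|\le\|Y_i\|+\|c_{(i)}-c\|_\infty\,|z|^{N_{i+1}/4}.
\]
Apply this at $z=z_i$ with the indices $i-1$ and $i$. Since $|z_i|^{N_i/4}\le e^{-\nu_i^2/4}$, we get $c_{(i)}(z_i)-c_{(i-1)}(z_i)\to0$.

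However, the last term of \eqref{eq:stage} is a polynomial, uniformly bounded on $\overline\D$, with a zero of order at least $N_i/2$ at the origin. It therefore tends to zero at $z_i$, and
\[
|c_{(i)}(z_i)-c_{(i-1)}(z_i)|\ge\delta_0\,|c_{(i-1)}(z_i)|-o(1).
\]
As $c_{(i-1)}$ has no zeros on $\overline\D$, we have $|c_{(i-1)}(z_i)|^2\ge\min u_{i-1}\gtrsim1$. This is a contradiction.
\end{proof}

\section{Trace class perturbations with small tails}\label{sec:tails}

The trace class theorem does extend to $\ell^2$ under a rate of convergence. The proof is the classical iteration for Jost solutions \cite[Ch.~10]{Teschl}, with a majorant that needs no finite first moment.

\begin{theorem}\label{thm:tails}
If $\sum_{k\ge n}|\alpha_k|+|\beta_k-\frac12|=o(1/n)$ and $C$ is bounded on $\ell^2$, then $C$ is Toeplitz-plus-compact on $\ell^2$.
\end{theorem}

\begin{proof}
Define formal power series $y_n=\sum_dy_{n,d}z^d$, recursively in $d$, by
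\[
y_n=1-\sum_{k>n}\big(1+z^2+\cdots+z^{2(k-n-1)}\big)\big(2\alpha_kz\,y_k+(4\beta_k^2-1)z^2y_{k+1}\big).
\]
By induction $\sup_n|y_{n,d}|<\infty$ for each $d$, so all the sums converge absolutely. Taking differences gives
\begin{equation}\label{eq:jost}
y_{n-1}=(1+z^2-2\alpha_nz)y_n-4\beta_n^2z^2y_{n+1},\qquad n\ge1.
\end{equation}
Let $M$ be the upper triangular matrix with $M_{n,n+d}=y_{n,d}\prod_{k\ge n}(2\beta_k)^{-1}$. Equation \eqref{eq:jost} says that $JM-M\Delta$ vanishes outside row $0$. Since $CJ=\Delta C$ \cite[\S3]{WO}, the same is true of $\Delta X-X\Delta$ for the upper triangular matrix $X=CM$. So $X_{00}=X_{11}$, and $X_{ij}-X_{i+1,j+1}$ is constant on antidiagonals. This difference vanishes for $i>j$, and hence $X$ is Toeplitz. As $C-X=C(I-M)$, it suffices to show that $M-I$ is compact.

Put $v_k=2|\alpha_k|+|4\beta_{k-1}^2-1|$. Given a small $\delta>0$, choose $N\ge1$ with $\sum_{k\ge x}v_k\le\delta/x$ for all $x\ge N$. For $d\ge1$,
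\[
|y_{n,d}|\le\sum_{k>n}v_k\sum_{\max(0,\,d-2(k-n))\le j<d}|y_{k,j}|.
\]
We claim that $|y_{n,d}|\le4\delta\,n^{-1/4}(n+d)^{-3/4}$ for $n\ge N$ and $d\ge1$, and argue by induction on $d$. The terms with $j=0$ require $k\ge n+d/2$, so they contribute at most $2\delta/(n+d)$. For each $k$ there are at most $2k$ other terms, and they have $k+j\ge(n+d)/2$. Together they contribute at most
\[
16\delta\,(n+d)^{-3/4}\sum_{k>n}k^{3/4}v_k\lesssim\delta^2n^{-1/4}(n+d)^{-3/4}.
\]
This proves the claim when $\delta$ is small.

The matrix with entries $n^{-1/4}m^{-3/4}$ for $m>n\ge1$ is bounded, by Schur's test with the vector $(n^{-1/2})$. So $\|E_{\ge N}M_+\|\lesssim\delta$. The first $N$ rows of $M$ lie in $\ell^2$ by \eqref{eq:jost}, and $M_{nn}\to1$. Since $\delta$ is arbitrary, $M-I$ is compact.
\end{proof}

\begin{example}[An atom at the endpoint]
Let $\mu=\frac12(\mu_\Delta+\delta_1)$ and $\kappa_n=1+\sum_{k<n}(k+1)^2$. Checking orthogonality against $U_0,\ldots,U_{n-1}$ gives
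\[
P_n=\sqrt{\frac{2\kappa_n}{\kappa_{n+1}}}\,\Big(U_n-\frac{n+1}{\kappa_n}\sum_{k<n}(k+1)U_k\Big).
\]
Hence $4\beta_n^2=\kappa_n\kappa_{n+2}/\kappa_{n+1}^2$ and $\sum_{k<n}\alpha_k=n(n+1)/(2\kappa_n)$. As $\kappa_n$ is a cubic polynomial, $\alpha_n$ and $\beta_n-\frac12$ are $O(n^{-2})$.

The operator $C$ is bounded and surjective with a one-dimensional kernel, while its diagonals converge to those of $\sqrt2\,I$. Comparing Fredholm indices shows that it is not Toeplitz-plus-compact. So $o(1/n)$ cannot be replaced by $O(1/n)$ in Theorem \ref{thm:tails}. Here $u=2$ on $[-1,1)$ and $u(1)=0$. Thus regularity of the absolutely continuous density alone would not suffice in Theorem \ref{thm:main}.
\end{example}

\section{Conclusions}

For $R>1$, the Toeplitz-plus-compact structure with nonzero symbol holds exactly on the class \eqref{eq:DS}. On $\ell^2$ it holds whenever the Blaschke condition is satisfied and $\d\mu_\Delta/\d\mu$ has modulus of continuity $o(|\log t|^{-1/2})$, and this modulus cannot be relaxed to $O(|\log t|^{-1/2})$.

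We have not found a criterion for an individual $u$ that is rougher than this. By Theorem \ref{thm:sharp}, the necessary conditions of Proposition \ref{prop:nec} are not sufficient. The obstruction found there is a drift in the phase of the Jost functions of the truncated operators. It would be interesting to know whether this is the only one.

\begin{thebibliography}{99}

\bibitem{BB} A.~Bonami and J.~Bruna, \emph{On truncations of Hankel and Toeplitz operators}, Publ. Mat. \textbf{43} (1999), 235--250.

\bibitem{DS} D.~Damanik and B.~Simon, \emph{Jost functions and Jost solutions for Jacobi matrices, I. A necessary and sufficient condition for Szeg\H{o} asymptotics}, Invent. Math. \textbf{165} (2006), 1--50.

\bibitem{Den} S.~A.~Denisov, \emph{Pointwise behavior of SU(1,1) nonlinear Fourier transform}, arXiv:2605.25108 (2026).

\bibitem{GK} I.~C.~Gohberg and M.~G.~Krein, \emph{Theory and applications of Volterra operators in Hilbert space}, American Mathematical Society, 1970.

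\bibitem{GKPY} L.~Golinskii, A.~Kheifets, F.~Peherstorfer and P.~Yuditskii, \emph{Scattering theory for CMV matrices: uniqueness, Helson--Szeg\H{o} and strong Szeg\H{o} theorems}, arXiv:1008.3284 (2010).

\bibitem{GRS} K.~Gumerov, S.~Rigg and R.~M.~Slevinsky, \emph{Fast measure modification of orthogonal polynomials via matrices with displacement structure}, arXiv:2412.17663 (2024).

\bibitem{GOS} T.~S.~Gutleb, S.~Olver and R.~M.~Slevinsky, \emph{Polynomial and rational measure modifications of orthogonal polynomials via infinite-dimensional banded matrix factorizations}, arXiv:2302.08448 (2023).

\bibitem{LT} M.~Lacey and C.~Thiele, \emph{On Calder\'on's conjecture}, Ann. of Math. \textbf{149} (1999), 475--496.

\bibitem{MTT} C.~Muscalu, T.~Tao and C.~Thiele, \emph{A counterexample to a multilinear endpoint question of Christ and Kiselev}, Math. Res. Lett. \textbf{10} (2003), 237--246.

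\bibitem{PY} F.~Peherstorfer and P.~Yuditskii, \emph{Asymptotics of orthonormal polynomials in the presence of a denumerable set of mass points}, Proc. Amer. Math. Soc. \textbf{129} (2001), 3213--3220.

\bibitem{Simon} B.~Simon, \emph{Orthogonal polynomials on the unit circle}, Parts 1 and 2, American Mathematical Society, 2005.

\bibitem{TT} T.~Tao and C.~Thiele, \emph{Nonlinear Fourier analysis}, arXiv:1201.5129 (2012).

\bibitem{Teschl} G.~Teschl, \emph{Jacobi operators and completely integrable nonlinear lattices}, American Mathematical Society, 2000.

\bibitem{VY} A.~Volberg and P.~Yuditskii, \emph{On the inverse scattering problem for Jacobi matrices with the spectrum on an interval, a finite system of intervals or a Cantor set of positive length}, Comm. Math. Phys. \textbf{226} (2002), 567--605.

\bibitem{WO} M.~Webb and S.~Olver, \emph{Spectra of Jacobi operators via connection coefficient matrices}, Comm. Math. Phys. \textbf{382} (2021), 657--707; arXiv:1702.03095.

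\end{thebibliography}

\end{document}
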